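\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\dD}{\mathcal{D}}
\newcommand{\eE}{\mathcal{E}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\tT}{\mathcal{T}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof for local path-area solutions]
{A short proof of local existence and uniqueness for evolution equations
driven by fractional Brownian motion with $H\in(1/3,1/2]$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stochastic PDEs, fractional Brownian motion, path-area solutions}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Garrido-Atienza, Lu and Schmalfu{\ss}
on local mild path-area solutions of evolution equations whose noise has a
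H\"older exponent between $1/3$ and $1/2$. The hypotheses, the function spaces
and the notion of solution are the original ones. We first integrate without
the semigroup and then restore it by an integration by parts. This yields one
Lipschitz estimate for the classical Picard map, from which the theorem follows
by continuous extension and the contraction principle.
\end{abstract}

\maketitle

\section{Introduction}

This article is about the equation $du=Au\,dt+G(u)\,d\omega$ in a separable
Hilbert space $V$, understood in the mild form
\begin{equation}\label{mild}
 u_t=S(t)u_0+\int_0^tS(t-r)G(u_r)\,d\omega_r .
\end{equation}
Here $S$ is the analytic semigroup generated by $A$, and $\omega$ is as
irregular as a trajectory of a fractional Brownian motion with Hurst parameter
$H\in(1/3,1/2]$. One wants to solve \eqref{mild} for each $\omega$ in a set
that does not depend on $u_0$, as the theory of random dynamical systems
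requires.

One approach is the \emph{fractional calculus} of Z\"ahle \cite{Za}. Hu and
Nualart \cite{HuNu} carried it below the exponent $1/2$ by solving for a path
together with its area. Garrido-Atienza, Lu and Schmalfu{\ss} \cite{GLS}
extended their method to \eqref{mild}. They obtained a unique local path-area
solution for every $u_0\in V$, provided that a twisted area
$\omega\otimes_S\omega$ exists as a limit of classical ones. This is the theorem
that we prove again, as Theorem~\ref{main}. The original proof rests on H\"older
estimates for fractional integrals that contain the semigroup, and for a tensor
of third order.

The other approach is \emph{rough path theory}, which Gubinelli and Tindel
\cite{GT} adapted to \eqref{mild} through a sewing lemma for the increments
$u_t-S(t-s)u_s$. The work closest to ours is that of Hesse and Neam\c{t}u
\cite{HeNe}. They extend that lemma to weighted H\"older spaces, construct
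several auxiliary processes from the noise, and sew twice, once for the path and
once for the area. They allow Banach spaces and start from the ordinary L\'evy
area. In return, for $\beta'$-H\"older noise, they need $G(u)$ to take values in
$D((-A)^\kappa)$ with $2\kappa+\beta'>1$. This is not assumed in \cite{GLS}. The
theories in \cite{GH,GHN} treat finite-dimensional noise and require $G$ to act
on a scale of spaces. Tappe \cite{Ta} uses the ordinary rough integral, for
integrands with values in $D(A^2)$.

Our proof treats the nonlinearity and the semigroup separately. For Lipschitz
$\omega$ we factor the integral in \eqref{mild} as
\[
 u\ \longmapsto\ z=\int_0^\cdot G(u_r)\,d\omega_r\ \longmapsto\
 y=\int_0^\cdot S(\cdot-r)\,dz_r .
\]
The first map does not involve $S$. The second is linear, and an integration by
parts shows that it loses no H\"older regularity. Applied to $z-G(u_s)\omega$,
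the same bound controls the area of $y$. The resulting estimate gives the
invariant ball, the contraction and the continuity in the noise at once. We need
no semigroup sewing lemma and no domains of fractional powers of $A$, and the
solution is constructed from Lebesgue integrals alone. Fractional derivatives and
the third-order tensor appear only because they occur in the definition of a
solution, and we verify that definition by dominated convergence.

The individual tools are known. Lemma~\ref{bisect} is the estimate in the sewing
lemma of Gubinelli \cite{Gu} and Feyel and de La Pradelle \cite{FP}.
Formula~\eqref{parts} underlies the pathwise mild solutions of Pronk and Veraar
\cite{PV}, and Lemma~\ref{conv} is a form of maximal H\"older regularity
\cite{Lu}. Our two local expansions, and the splitting off of $S(\cdot)u_0$,
have counterparts in \cite{HeNe}, where integration by parts is applied to the
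noise. Extension from smooth drivers goes back to Lyons \cite{Ly}.
Lemma~\ref{limit} is a variant of the consistency theorem of \cite{HuNu}; see
also Ito \cite{It}. All these lemmas are proved below, and no result of
\cite{GLS} is used.

Section~2 contains the notation and three elementary estimates. Section~3
recalls the fractional integral. Section~4 proves the main estimate and the
theorem. Section~5 gives an example, and the Appendix proves the two lemmas that
involve fractional derivatives.

\section{Preliminaries}

We write $|\cdot|$ for the norms of vectors and operators, and $V\otimes V$ for
the Hilbert tensor product. For a path $x$ and a function $F$ of two times
$s\le t$ we set
\[
 x_{st}=x_t-x_s,\qquad \delta F_{srt}=F_{st}-F_{sr}-F_{rt},\qquad
 [F]_\theta=\sup_{s<t}\frac{|F_{st}|}{(t-s)^\theta}.
\]
In particular $[x]_\theta$ is the H\"older seminorm. Throughout the paper
\[
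 h=t-s,\qquad \rho=(t-s)/s .
\]
Neither quantity increases when $[s,t]$ is replaced by a subinterval. The
exponents satisfy
\begin{equation}\label{exp}
 \tfrac13<\beta\le\beta'<H\le\tfrac12,\qquad
 1-\beta<\alpha<\min\big(2\beta,\tfrac{1+\beta}2\big),\qquad \alpha<\gamma<1 .
\end{equation}

The operator $A$ is self-adjoint, with $Ae_i=-\lambda_ie_i$ for an orthonormal
basis $(e_i)$ and $0<\lambda_1\le\lambda_2\le\dots\to\infty$. Hence
\begin{equation}\label{S}
 |A^kS(t)|\le t^{-k}\quad(k=0,1,2),\qquad
 |S(t)-S(s)|\le\min(1,\rho)\le\rho^\theta\quad(0\le\theta\le1).
\end{equation}

Let $\hat V$ be a Hilbert space continuously embedded in $V$. We use the spaces
of Hilbert--Schmidt operators $\eE_1=L_2(V,\hat V)$ and
$\eE_2=L_2(V\otimes V,\hat V)$. For $\tilde E\in\eE_2$ and $e\in V$ we abbreviate
$\tilde Ee=\tilde E(e\otimes\cdot)\in\eE_1$, so that
$|\tilde Ee|\le|\tilde E||e|$. The map $G:V\to\eE_1$ is of class $C^3$ with
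bounded derivatives. As in \cite{GLS}, $DG$ takes its values in $\eE_2$, and the
bounds on $DG$ and its two derivatives refer to the norm of $\eE_2$. The map $G$
itself may be unbounded. For a path $u$ we always write
\[
 g=G(u),\qquad g'=DG(u).
\]

The pairs $U=(u,v)$ of continuous maps $u:[0,T]\to V$ and
$v:\{0<s\le t\le T\}\to V\otimes V$ for which
\[
 \|U\|_W=\sup_t|u_t|+\sup_{0<s<t}\frac{|u_{st}|}{\rho^\beta}
 +\sup_{0<s<t}\frac{|v_{st}|}{\rho^\beta h^{\beta'}}<\infty
\]
form the Banach space called $C_{\beta,\sim}\times C_{\beta+\beta',\sim}$ in
\cite{GLS}. If $\omega$ is Lipschitz, the area
$v_{st}=(u\otimes\omega)_{st}=\int_s^tu_{sr}\otimes d\omega_r$ satisfies Chen's
relation
\begin{equation}\label{chen}
 \delta v_{srt}=u_{sr}\otimes\omega_{rt}.
\end{equation}

\begin{lemma}\label{bisect}
Let $F$ be a Banach-valued function of two times in an interval of $(0,T]$, with
$F_{st}=o(h)$ uniformly as $h\to0$. Suppose that
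$|\delta F_{srt}|\le M\rho^\kappa h^\nu$ for $s\le r\le t$, where
$\kappa,\nu\ge0$ and $\kappa+\nu>1$. Then
$|F_{st}|\le C_{\kappa,\nu}M\rho^\kappa h^\nu$.
\end{lemma}

\begin{proof}
Cut $[s,t]$ into $2^n$ equal intervals and let $\Sigma_n$ be the sum of $F$ over
them. Then $\Sigma_0=F_{st}$, $\Sigma_n\to0$, and
$|\Sigma_n-\Sigma_{n+1}|\le2^{n(1-\kappa-\nu)}M\rho^\kappa h^\nu$.
\end{proof}

For Lipschitz paths $z,\omega:[0,T]\to V$, $e\in V$ and $E\in\eE_1$, define
\begin{align*}
 K_{st}z&=\int_s^tS(t-r)\,dz_r,&
 a_{st}e&=\int_s^tS(r-s)e\otimes d\omega_r,\\
 b_{st}E&=\int_s^tK_{sr}(E\omega)\otimes d\omega_r,&
 a^\circ_{st}e&=a_{st}e-e\otimes\omega_{st}.
\end{align*}
The operator $b$ is the twisted area $\omega\otimes_S\omega$. We measure it in
the operator norm.

\begin{lemma}\label{conv}
For $0<\theta<1$,
\[
 |K_{st}z|\le C_\theta h^\theta\sup_{s\le r<t}\frac{|z_{rt}|}{(t-r)^\theta},
 \qquad |(S(h)-\id)K_{0s}z|\le C_\theta h^\theta[z]_\theta .
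\]
Consequently $y_t=K_{0t}z$ satisfies $[y]_\theta\le2C_\theta[z]_\theta$.
\end{lemma}

\begin{proof}
Integration by parts gives
\begin{equation}\label{parts}
 K_{st}z=S(h)z_{st}-\int_0^hAS(\tau)z_{t-\tau,t}\,d\tau ,
\end{equation}
and the first bound follows from $|AS(\tau)|\le\tau^{-1}$. For the second, apply
$S(h)-\id$ to the same formula for $K_{0s}z$. By \eqref{S}, the norm of the
result is at most
\[
 [z]_\theta\Big(\rho^\theta s^\theta
 +\int_0^\infty\min(\tau^{-1},h\tau^{-2})\,\tau^\theta d\tau\Big)
 =C_\theta h^\theta[z]_\theta .
\]
Finally, $y_{st}=(S(h)-\id)y_s+K_{st}z$.
\end{proof}

\begin{lemma}\label{lema}
For $0<\theta<1$ we have
$|a^\circ_{st}e|\le[\omega]_\theta h^\theta|(S(h)-\id)e|$, and hence
$|a_{st}|\le2[\omega]_\theta h^\theta$.
\end{lemma}

\begin{proof}
Integration by parts gives
$a^\circ_{st}e_i=-e_i\otimes\int_s^t\lambda_ie^{-\lambda_i(r-s)}\omega_{rt}\,dr$.
These tensors are mutually orthogonal, and their norms are at most
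$[\omega]_\theta h^\theta(1-e^{-\lambda_ih})$.
\end{proof}

\section{Fractional Calculus}

This section is needed only for the original definition of a solution. Fix
$s<t$. For $0<\theta<1$ let
$\mu_\theta(d\tau)=\theta\tau^{-1-\theta}d\tau/\Gamma(1-\theta)$ on $(0,\infty)$.
For a path $f$ on $[s,t]$, extended by zero, and a function $F$ of two times, set
\[
 D^\theta_\pm f(r)=\int(f_r-f_{r\mp\tau})\,\mu_\theta(d\tau),\qquad
 \dD F(r)=\int F_{r,(r+\tau)\wedge t}\,\mu_{1-\alpha}(d\tau).
\]
For a path $x$, the expression $\dD x$ refers to its increments.

Let $x$ and $\eta$ be paths in Banach spaces $X$ and $Y$. Let
$\otimes:Y\times X\to Z$ be a bounded bilinear map into a Banach space, and let
$\XX$ be a $Z$-valued function of two times. Let $f$ and $f'$ be paths of bounded
operators from $X$ and $Z$, respectively, into a common Banach space. We write
$f'\eta=f'(\eta\otimes\cdot)$. The compensated derivative and the integral of Hu
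and Nualart are
\begin{align*}
 \hat D^\alpha f(r)&=\int\big(f_r-f_{r-\tau}-f'_{r-\tau}\eta_{r-\tau,r}\big)\,
   \mu_\alpha(d\tau),\\
 J_{st}(f,f';x,\eta,\XX)&=\int_s^t\hat D^\alpha f\;\dD x\,dr
   +\int_s^tD_+^{2\alpha-1}f'\;D_-^{1-\alpha}\dD\XX\,dr .
\end{align*}
This is the formula used in \cite{GLS}, with its powers of $-1$ multiplied out.
When $f'$, $\eta$ and $\XX$ vanish, it is Z\"ahle's integral.

Put $\sigma_{pq}=(q-p)/((p-s)(t-q))$ for $s<p<q<t$. We call the data
$(f,f';x,\eta,\XX)$ \emph{classical} if
\begin{itemize}
\item $x$ is a primitive of a bounded function $\dot x$, $\eta$ is
$\gamma$-H\"older, and $\XX_{pq}=\int_p^q\eta_{pr}\otimes dx_r$;
\item $f$, $f'$ and $(|f_{pq}|+|f'_{pq}|)/\sigma_{pq}^\gamma$ are bounded.
\end{itemize}

\begin{lemma}\label{limit}
Let a sequence of classical data converge pointwise on $(s,t]$ to
$(f,f';x,\eta,\XX)$. Suppose that all its members satisfy, with one constant $C$
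and for $s<p<q<t$,
\begin{gather}
 |x_{pq}|\le C(q-p)^\beta,\qquad
 |\eta_{pq}|\le C\frac{(q-p)^\beta}{(p-s)^\beta},\qquad
 |\XX_{pq}|\le C\frac{(q-p)^{2\beta}}{(p-s)^\beta},\label{hx}\\
 |f_p|+|f'_p|\le C,\qquad |f'_{pq}|\le C\sigma_{pq}^\beta,\qquad
 |f_{pq}-f'_p\eta_{pq}|\le C\sigma_{pq}^{2\beta}.\label{hf}
\end{gather}
Then the integrals in $J_{st}$ converge absolutely, and
$J_{st}(f,f';x,\eta,\XX)=\lim_n\int_s^tf^n\,dx^n$.
\end{lemma}

The proof is given in the Appendix.

\section{Path-area solutions}

\subsection{Equation \eqref{mild} with Lipschitz noise}

Let $\omega$ be Lipschitz. The path $x=S(\cdot)u_0$ has the area
$a^\circ_{st}x_s$, so \eqref{S} and Lemma~\ref{lema} give
\begin{equation}\label{free}
 |x_t|\le|u_0|,\qquad|x_{st}|\le\rho^\beta|u_0|,\qquad
 |(x\otimes\omega)_{st}|\le\rho^\beta h^{\beta'}[\omega]_{\beta'}|u_0| .
\end{equation}
It remains to estimate the integral in \eqref{mild}. To $\omega$ and a continuous
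path $u$ we attach $v=u\otimes\omega$ and
\begin{gather*}
 P=(u,v,\omega,b),\qquad \|P\|=\|(u,v)\|_W+[\omega]_{\beta'}+[b]_{2\beta'},\\
 y_t=\int_0^tS(t-r)G(u_r)\,d\omega_r,\qquad \Psi(P)=(y,y\otimes\omega).
\end{gather*}

\begin{lemma}\label{key}
For every $R>0$ there is a constant $C_R$, independent of $T$, such that any two
such quadruples with $\|P\|,\|\bar P\|\le R$ satisfy
\[
 \|\Psi(P)\|_W\le C_RT^{\beta'},\qquad
 \|\Psi(P)-\Psi(\bar P)\|_W\le C_RT^{\beta'}\|P-\bar P\| .
\]
\end{lemma}

\begin{proof}
We prove both bounds together. If $Q$ depends on $P$ and on some times, and
$\varphi$ depends only on the times, we write $Q=\oO(\varphi)$ to mean that
\[
 |Q(P)|\le C\varphi\quad\text{and}\quad
 |Q(P)-Q(\bar P)|\le C\varphi\,\|P-\bar P\|
 \qquad\text{for }\|P\|,\|\bar P\|\le R,
\]
with $C$ independent of the times and of $T$. A bounded bilinear product of
$\oO(\varphi)$ and $\oO(\psi)$ is $\oO(\varphi\psi)$. A Lipschitz function of
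$\oO(1)$ is $\oO(1)$. Lemmas~\ref{bisect} and~\ref{conv} are linear estimates and
Lemma~\ref{lema} is bilinear in $(\omega,e)$. They therefore apply to
differences, and can be used with this notation.

By the definition of $\|P\|$,
\[
 u_s=\oO(1),\quad u_{st}=\oO(\rho^\beta),\quad v_{st}=\oO(\rho^\beta h^{\beta'}),
 \quad\omega_{st}=\oO(h^{\beta'}),\quad b_{st}=\oO(h^{2\beta'}).
\]
The maps $G$, $DG$ and $D^2G$ are Lipschitz, so their values at
$u_s+\theta u_{st}$ are $\oO(1)$, uniformly in $\theta\in[0,1]$. Taylor's formula
with integral remainder then gives
\begin{equation}\label{taylor}
 g_s,\ g'_s=\oO(1),\qquad g_{st},\ g'_{st}=\oO(\rho^\beta),\qquad
 g_{st}-g'_su_{st}=\oO(\rho^{2\beta}).
\end{equation}

\emph{Step 1: the integral without the semigroup.} Let $z_t=\int_0^tg\,d\omega$.
We claim that
\begin{equation}\label{z}
 z_{st}=\oO(h^{\beta'}),\qquad z_{st}-g_s\omega_{st}=\oO(\rho^\beta h^{\beta'}).
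\end{equation}
The function $F_{st}=z_{st}-g_s\omega_{st}-g'_sv_{st}$ is uniformly $o(h)$,
because $u$ is continuous and $\omega$ is Lipschitz. By \eqref{chen},
\begin{equation}\label{dF}
 \delta F_{srt}=(g_{sr}-g'_su_{sr})\omega_{rt}+g'_{sr}v_{rt}.
\end{equation}
This is $\oO(\rho^{2\beta}h^{\beta'})$, and by Lemma~\ref{bisect} so is $F_{st}$.
Thus \eqref{z} holds when $\rho\le1$. Summing over the intervals
$[2^{-k-1}t,2^{-k}t]$ gives $z_t=\oO(t^{\beta'})$. If $\rho>1$, then $s<t<2h$, so
$z_s,z_t=\oO(h^{\beta'})$ and \eqref{z} holds again.

\emph{Step 2: the path.} Since $y_t=K_{0t}z$, Lemma~\ref{conv} gives
\begin{equation}\label{y}
 y_{st}=\oO(h^{\beta'}),\qquad(S(h)-\id)y_s=\oO(h^{\beta'}).
\end{equation}
For $s\le r\le t$, the increment of $z-g_s\omega$ over $[r,t]$ is
\[
 (z_{rt}-g_r\omega_{rt})+g_{sr}\omega_{rt}=\oO\big(\rho^\beta(t-r)^{\beta'}\big).
\]
So the same lemma also gives
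\begin{equation}\label{rem}
 K_{st}(z-g_s\omega)=\oO(\rho^\beta h^{\beta'}).
\end{equation}

\emph{Step 3: the area.} From $y_{sq}=(S(q-s)-\id)y_s+K_{sq}z$ we obtain
\[
 (y\otimes\omega)_{st}=a^\circ_{st}y_s+b_{st}g_s+\tilde F_{st},\qquad
 \tilde F_{st}=\int_s^tK_{sq}(z-g_s\omega)\otimes d\omega_q .
\]
The first two terms are $\oO(h^{2\beta'})$, by Lemma~\ref{lema} and \eqref{y}.
The function $\tilde F$ is uniformly $o(h)$. Since
$K_{sq}=S(q-r)K_{sr}+K_{rq}$, Lemma~\ref{lema} and \eqref{rem} give
\[
 \delta\tilde F_{srt}=a_{rt}K_{sr}(z-g_s\omega)+b_{rt}g_{sr}
 =\oO(\rho^\beta h^{2\beta'}).
\]
By Lemma~\ref{bisect} we conclude that
$(y\otimes\omega)_{st}=\oO((1+\rho^\beta)h^{2\beta'})$. Together with \eqref{y},
$y_0=0$ and $h^{\beta'}\le T^{\beta'}\min(1,\rho^\beta)$, this proves the lemma.
\end{proof}

\subsection{Equation \eqref{mild} with H\"older noise}

We work under the hypotheses \textbf{(H)} of \cite{GLS}, on an interval
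$[0,T_0]$.

\smallskip
\textbf{(H1)} The exponents satisfy \eqref{exp}.

\smallskip
\textbf{(H2)} $A$ and $G$ are as in Section~2, and the embedding
$\hat V\subset V$ is Hilbert--Schmidt.

\smallskip
\textbf{(H3)} There are piecewise linear paths $\omega^n$, with twisted areas
$b^n$, such that $\omega^n\to\omega$ in $C_\theta$ and $b^n\to b$ in
$C_{2\theta}$ for every $\theta<H$. Here $b^n$ and $b$ take values in
$L_2(\eE_1,V\otimes V)$.

\smallskip
For random noise, \textbf{(H3)} is assumed on a set of full measure, and we fix
$\omega$ in that set. Put $N=[\omega]_{\beta'}+[b]_{2\beta'}$, and let
$u_0\in V$ and $T\le T_0$.

The space $\hat W_{0,T}$ consists of the $\|\cdot\|_W$-limits of sequences
$(u^n,u^n\otimes\omega^n)$, where $u^n\in C_\gamma([0,T];V)$, $u^n(0)\in D(A)$,
and $(\omega^n)$ approximates $(\omega,b)$ as in \textbf{(H3)}. (Nothing below
changes if only subsequences of one fixed sequence $(\omega^n)$ are admitted.) It
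contains $0$ and is closed by a diagonal argument. Its elements satisfy
\eqref{chen}, that is, they lie in the space $W_{0,T}$ of \cite{GLS}.

For H\"older $\omega$, read $a$, $a^\circ$ and $K(E\omega)$ as Z\"ahle integrals.
The operator $\tT=(\tT_1,\tT_2)$ of \cite{GLS} is given on
$U=(u,v)\in\hat W_{0,T}$ by
\begin{align}
 \tT_1(U)_t&=S(t)u_0+J_{0t}\big(S(t-\cdot)g,\,S(t-\cdot)g';\,\omega,u,v\big),
 \label{T1}\\
 \tT_2(U)_{st}&=a^\circ_{st}u_s-J_{st}\big(g,g';\,b_{\cdot t},u,w\big).\label{T2}
\end{align}
In \eqref{T2} the integrator lies in $X=L(\eE_1,V\otimes V)$ and $w$ lies in
$Z=L(\eE_2,V\otimes V)$. The product is $(e\otimes x)\tilde E=x(\tilde Ee)$, and
$g,g'$ act on $X,Z$ by evaluation. For fixed $t$ and $0<p<q\le t$, the tensor $w$
is defined by
\begin{equation}\label{w}
\begin{gathered}
 w_{pq}\tilde E=-J_{pq}\big(f,f';\,\omega,(a_{\cdot t},u),(c,v)\big),\\
 f_r=a_{rt}\tilde Eu_{pr},\qquad
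 f'_r(\mathsf c,\mathsf v)=\mathsf c(\tilde Eu_{pr})+a_{rt}\tilde E\mathsf v .
\end{gathered}
\end{equation}
Here the product is $(Q,e)\otimes x=(E\mapsto QEx,\ e\otimes x)$, and
\begin{equation}\label{c}
 c_{pq}E=b_{pq}E+a_{qt}\big(K_{pq}(E\omega)-E\omega_{pq}\big)
 +(a_{qt}-a_{pt})E\omega_{pq}.
\end{equation}
In \cite{GLS}, $a$ and $c$ are called $\omega_S$ and $\omega_S(t)\otimes\omega$,
and they carry factors $(-1)^{\pm\alpha}$. We have cancelled these factors, so
that for smooth noise $w$ is the iterated integral \eqref{wn} from which its
definition is derived there.

\begin{definition}
A mild path-area solution of \eqref{mild} on $[0,T]$ is a fixed point of $\tT$ in
$\hat W_{0,T}$.
\end{definition}

We shall iterate the limit of the classical Picard maps. Given
$U\in\hat W_{0,T}$, choose $(u^n,\omega^n)$ as in the definition of that space,
choose $\xi^n\in D(A)$ with $\xi^n\to u_0$, and set
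\begin{equation}\label{picard}
 \tilde u^n_t=S(t)\xi^n+\int_0^tS(t-r)G(u^n_r)\,d\omega^n_r,\qquad
 \Phi(U)=\lim_n(\tilde u^n,\tilde u^n\otimes\omega^n).
\end{equation}
By \eqref{free} and Lemma~\ref{key}, the limit exists in $\|\cdot\|_W$ and does
not depend on these choices. It belongs to $\hat W_{0,T}$, because
$S(\cdot)\xi^n$ is Lipschitz and the integral is $\gamma$-H\"older by
Lemma~\ref{conv}. If $\|U\|_W,\|\bar U\|_W\le M$ and $R=M+N+1$, the same two
estimates give in the limit
\begin{equation}\label{Phi}
\begin{aligned}
 \|\Phi(U)\|_W&\le(2+N)|u_0|+C_RT^{\beta'},\\
 \|\Phi(U)-\Phi(\bar U)\|_W&\le C_RT^{\beta'}\|U-\bar U\|_W .
\end{aligned}
\end{equation}

\begin{lemma}\label{same}
Let $U=(u,v)\in\hat W_{0,T}$ and $\Phi(U)=(\tilde u,\tilde v)$. Then $\tT(U)$ is
well defined, and
\[
 \tT_1(U)=\tilde u,\qquad
 \tT_2(U)_{st}=\tilde v_{st}+a^\circ_{st}(u_s-\tilde u_s).
\]
In particular, $\tT$ and $\Phi$ have the same fixed points.
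\end{lemma}

The proof, given in the Appendix, applies Lemma~\ref{limit} to each integral in
$\tT$. We come to the main theorem.

\begin{theorem}\label{main}
Assume \textbf{(H)} and let $u_0\in V$. If $T>0$ is small enough in terms of
$|u_0|$, $N$, $G$ and the exponents, then \eqref{mild} has a mild path-area
solution in $\hat W_{0,T}$. For every $T\le T_0$ it has at most one.
\end{theorem}

\begin{proof}
By Lemma~\ref{same} it suffices to consider $\Phi$. Take $M=(2+N)|u_0|+1$ and
$R=M+N+1$, and let $C_RT^{\beta'}\le1/2$. By \eqref{Phi}, $\Phi$ is a contraction
of the nonempty complete set $\{U\in\hat W_{0,T}:\|U\|_W\le M\}$ into itself.
This proves existence.

Now let $T\le T_0$ be arbitrary and let $U,\bar U$ be two fixed points. Put
$R=\|U\|_W+\|\bar U\|_W+N+1$. Let $\tau\ge0$ be the largest time such that both
components agree on $[0,\tau]$, and suppose that $\tau<T$. For $t\ge\tau$,
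\[
 \tilde u^n_t=S(t-\tau)\tilde u^n_\tau+\int_\tau^tS(t-r)G(u^n_r)\,d\omega^n_r ,
\]
and the same holds for the approximations of $\bar U$. In both cases the values
at time $\tau$ tend to $u_\tau$. Restrict everything to $[\tau,\tau+\varepsilon]$
and move the origin of time to $\tau$. This replaces the weight $s^\beta$ by
$(s-\tau)^\beta$, so no norm increases. In the new norm $\|\cdot\|'$, the bounds
\eqref{free} and Lemma~\ref{key} give in the limit
\[
 \|U-\bar U\|'\le C_R\,\varepsilon^{\beta'}\|U-\bar U\|' .
\]
For small $\varepsilon$ the two solutions therefore agree on
$[\tau,\tau+\varepsilon]$. By continuity and \eqref{chen} they agree on
$[0,\tau+\varepsilon]$, which contradicts the choice of $\tau$.
\end{proof}

\begin{corollary}
Let $T$ and $U$ be as in the existence proof. Let $U^n$ be the classical solution
of \eqref{mild} driven by $\omega^n$, together with its area. Then for large $n$
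\[
 \|U^n-U\|_W\le(1+2|u_0|)\,\varepsilon_n,\qquad
 \varepsilon_n=[\omega^n-\omega]_{\beta'}+[b^n-b]_{2\beta'}.
\]
\end{corollary}

\begin{proof}
For large $n$, the classical Picard map is a contraction of the closed set of
pairs $(u,u\otimes\omega^n)$ of norm at most $M$ into itself. Hence
$\|U^n\|_W\le M$. Comparing $U^n$ with the approximations of $U$ by means of
\eqref{free} and Lemma~\ref{key}, we get
$\|U^n-U\|_W\le|u_0|\varepsilon_n+\frac12(\|U^n-U\|_W+\varepsilon_n)$.
\end{proof}

\begin{remark}
The proofs use only the continuity of the embedding $\hat V\subset V$, and they
use \textbf{(H3)} only for $\theta=\beta'$ and in the operator norm. We iterate
$\Phi$ rather than $\tT$ because $\tT(U)$ need not satisfy \eqref{chen} away from
fixed points. For instance, take $G=0$, $u_0=0$, $\omega_t=te_1$ and $U=(e_1,0)$.
Then $\tT_1(U)=0$, but $\tT_2(U)$ is not additive.
\end{remark}

\section{Example}

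We show that \textbf{(H)} does not imply the condition on the range of $G$ in
\cite{HeNe}. Since $H>1/3$, we can choose $\kappa$ with $1-2H<\kappa<(1-H)/2$,
and then $\phi\in D((-A)^\kappa)\setminus D((-A)^{(1-H)/2})$. Put
\[
 \hat V=\mathbb R\phi,\qquad
 G(u)x=\sin\big(\langle u,\phi\rangle\big)\langle x,e_1\rangle\,\phi,\qquad
 \omega=Be_1,
\]
where $B$ is a typical path of a scalar fractional Brownian motion with Hurst
parameter $H$. Then \textbf{(H2)} holds and the range condition fails.

To check \textbf{(H3)}, suppose first that $B$ is piecewise linear. The functions
\[
 Y_i(q)=\int_s^qe^{-\lambda_i(q-r)}dB_r
 =\int_0^\infty\lambda_ie^{-\lambda_i\tau}B_{(q-\tau)\vee s,\,q}\,d\tau
\]
satisfy $|Y_i|\le[B]_\theta\min(h,\lambda_i^{-1})^\theta$ on $[s,t]$ and
$dB=dY_i+\lambda_iY_i\,dq$. The operator $b_{st}$ has rank at most one, and for
$Ee_1=\phi$ it takes the value
\[
 b_{st}E=\sum_i\langle\phi,e_i\rangle
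 \Big(\tfrac12Y_i(t)^2+\lambda_i\int_s^tY_i(q)^2dq\Big)\,e_i\otimes e_1 .
\]
For $\theta<H$ with $1-2\theta\le\kappa$, it follows that
$[b-\bar b]_{2\theta}\le C[B-\bar B]_\theta[B+\bar B]_\theta$ for any two
piecewise linear paths. The dyadic interpolations of the fractional Brownian path
converge in $C_\theta$ for all $\theta<H$. Hence \textbf{(H3)} holds.

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{limit}]
\emph{Step 1: passage to the limit.} We omit the index $n$, and the constants in
this step do not depend on it. Put $\bar\tau=\tau\wedge h$. Since
$\beta>1-\alpha$, the integral $\int\bar\tau^\beta\mu_{1-\alpha}(d\tau)$ is
finite, and so $|\dD x|\le C$.

For $s<p<q\le t$, $p'=(p+\tau)\wedge t$ and $q'=(q+\tau)\wedge t$ we have
\begin{equation}\label{shift}
 |\XX_{pp'}-\XX_{qq'}|\le C(p-s)^{-\beta}(q-p)^\beta\,\bar\tau^\beta .
\end{equation}
Indeed, if $\tau\le q-p$, each of the two terms obeys this bound. Otherwise
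$q\le p'$, and by Chen's relation the difference equals
\[
 \XX_{pq}-\XX_{p'q'}+\eta_{pq}\otimes x_{qp'}-\eta_{qp'}\otimes x_{p'q'},
\]
where $q'-p'\le q-p\le\bar\tau$ and $p'-q\le\bar\tau$. Integrating \eqref{shift}
gives $|(\dD\XX)_{pq}|\le C(p-s)^{-\beta}(q-p)^\beta$. As $\dD\XX(t)=0$, it
follows that
\[
 |D_-^{1-\alpha}\dD\XX(r)|\le C(r-s)^{-\beta}.
\]
Next, $\alpha<2\beta<1$ and $0<2\alpha-1<\beta$. So \eqref{hf} and the Beta
integral give
\[
 |\hat D^\alpha f(r)|\le C(r-s)^{-\alpha}(t-r)^{-2\beta},\qquad
 |D_+^{2\alpha-1}f'(r)|\le C(r-s)^{1-2\alpha}(t-r)^{-\beta}.
\]
Since $2\alpha-1+\beta<1$, every integral in $J_{st}$, inner or outer, has an
integrable majorant that is independent of $n$. By dominated convergence we may
pass to the limit in $J_{st}$.

\emph{Step 2: classical data.} It remains to show that
$J_{st}=\int_s^tf\,dx$ for classical data. Let
$I^\theta_\pm\varphi(r)=\Gamma(\theta)^{-1}\int_0^\infty\tau^{\theta-1}
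\varphi_{r\mp\tau}\,d\tau$. By Fubini's theorem, $I^\theta_+$ and $I^\theta_-$ are
adjoint in the pairing of $L^1(s,t)$ with $L^\infty(s,t)$, and
$\dD x=I_-^\alpha\dot x$.

Suppose that $\varphi$ is bounded and
$\int_s^t\!\int|\varphi_r-\varphi_{r-\tau}|\,\mu_\theta(d\tau)\,dr<\infty$. Then
$D^\theta_+$ multiplies the Laplace transform of $\varphi$ by
$\int(1-e^{-\lambda\tau})\mu_\theta(d\tau)=\lambda^\theta$, whereas $I_+^\theta$
multiplies Laplace transforms by $\lambda^{-\theta}$. For $\theta\le\alpha$ this
applies to $f'$ and $f-f'\eta$, whose increments are bounded by a multiple of
$\sigma^\gamma$. After reversing time it applies to $\dD\XX$ with
$\theta=1-\alpha$, because for classical data \eqref{shift} holds without the
factor $(p-s)^{-\beta}$. For the same reason $D_-^{1-\alpha}\dD\XX$ is bounded.
Thus $I_+^\alpha D_+^\alpha$ fixes $f'$ and $f-f'\eta$, and
\[
 D_+^{2\alpha-1}f'=I_+^{1-\alpha}D_+^\alpha f',\qquad
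 I_-^{1-\alpha}D_-^{1-\alpha}\dD\XX=\dD\XX .
\]
Hence the second integral in $J_{st}$ equals $\int_s^tD^\alpha_+f'\,\dD\XX\,dr$.
With $\zeta_r=\int_s^r\eta\otimes dx$, the definitions give
\[
 \hat D^\alpha f=D_+^\alpha(f-f'\eta)+(D_+^\alpha f')\eta,\qquad
 \dD\XX=\dD\zeta-\eta\otimes\dD x .
\]
The two terms containing $(D_+^\alpha f')\eta$ cancel in $J_{st}$. By adjointness,
\begin{align*}
 J_{st}&=\int_s^t\big(D_+^\alpha(f-f'\eta)\,I_-^\alpha\dot x
   +D_+^\alpha f'\,I_-^\alpha\dot\zeta\big)\,dr\\
 &=\int_s^t(f-f'\eta)\,dx+\int_s^tf'\,d\zeta=\int_s^tf\,dx .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{same}]
We apply Lemma~\ref{limit} to the data built from the approximations
$(u^n,\omega^n)$ of $U$. In the estimates we omit the index $n$.

\emph{Step 1: the Z\"ahle integrals and $\tT_1$.} By \eqref{S}, the increments of
$S(\cdot-s)$ and $S(t-\cdot)$ on $[s,t]$ are at most $C\sigma^\theta$ for
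$0\le\theta\le1$. So Lemma~\ref{limit} with $f'=0$ shows that $a$, $a^\circ$ and
$K(E\omega)$ are the limits of their classical versions. By Lemmas~\ref{conv}
and~\ref{lema} the convergence holds in operator norm.

For the data in \eqref{T1}, the bounds \eqref{hx} are immediate. The bounds
\eqref{hf} follow from \eqref{S}, \eqref{taylor} and
\[
 f_{pq}-f'_pu_{pq}=(S(t-q)-S(t-p))g_q+S(t-p)(g_{pq}-g'_pu_{pq}).
\]
The approximating data are classical because $u^n\in C_\gamma$. Hence
$\tT_1(U)=\tilde u$.

\emph{Step 2: bounds for $a$ and $c$.} Fix $0<s<t$, and let $s\le p<q\le t$ and
$0<\theta<1$. The tensors
\[
 a_{qt}e_i=e_i\otimes\int_0^\infty\lambda_ie^{-\lambda_i\tau}
 \omega_{q,(q+\tau)\wedge t}\,d\tau
\]
are orthogonal, with norms at most $[\omega]_\theta\lambda_i^{-\theta}$. Therefore
$|a_{qt}AS(\tau)|\le[\omega]_\theta\tau^{\theta-1}$. Integrating in $\tau$ and
using $a_{pt}=a_{pq}+a_{qt}S(q-p)$ and Lemma~\ref{lema}, we get
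\begin{equation}\label{aH}
 |a_{qt}-a_{pt}|\le C[\omega]_\theta(q-p)^\theta .
\end{equation}
After an integration by parts, the middle term of \eqref{c} is
$\int_p^qa_{qt}AS(q-r)E\omega_{pr}\,dr$. Taking $\theta=\beta$, we obtain
$|c_{pq}|\le C(q-p)^{2\beta}$, uniformly in $n$. Moreover, Fubini's theorem and
\eqref{c} give
\begin{equation}\label{bc}
 b_{pq}E=\int_p^qa_{rq}E\,d\omega_r,\qquad
 c_{pq}E=\int_p^q(a_{rt}-a_{pt})E\,d\omega_r .
\end{equation}

\emph{Step 3: the tensor $w$.} Let $\eta=(a_{\cdot t},u)$ and $\XX=(c,v)$. Take
$f,f'$ as in \eqref{w}, with $\tilde E$ left as a free argument. By \eqref{bc}
and by \eqref{aH} with $\theta=\gamma$, these data are classical. Since $s>0$, the
quantities $|f|$, $|f'|$, $[\eta]_\beta$, $[f']_\beta$ and $[\XX]_{2\beta}$ are
bounded on $[p,q]$, uniformly in $n$, $p$ and $q$. The remainder
\[
 f_{rr'}-f'_r\eta_{rr'}=(a_{r't}-a_{rt})\tilde Eu_{rr'}
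\]
has norm at most $C(r'-r)^{2\beta}$. By Lemma~\ref{limit}, $w_{pq}$ is the limit
in operator norm of
\begin{equation}\label{wn}
 w^n_{pq}\tilde E=-\int_p^qa^n_{rt}\tilde E(u^n_{pr}\otimes d\omega^n_r).
\end{equation}
The identity \eqref{dF} holds equally with $(f,f',\eta,\XX)$ in place of
$(g,g',u,v)$. So Lemma~\ref{bisect}, with $\kappa=0$ and $\nu=3\beta$, gives
\[
 \Big|\int_p^qf\,d\omega-f_p\omega_{pq}-f'_p\XX_{pq}\Big|\le C(q-p)^{3\beta}.
\]
As $f_p=0$, we conclude that $|w^n_{pq}|\le C(q-p)^{2\beta}$, uniformly in $n$.

\emph{Step 4: the operator $\tT_2$.} Let $x_r=b_{rt}$. By \eqref{bc},
\[
 \dot x_rE=-a_{rt}E\dot\omega_r,\qquad x_{pq}E=-c_{pq}E-a_{pt}E\omega_{pq}.
\]
The first identity and \eqref{wn} show that
$w^n_{pq}=\int_p^qu^n_{pr}\otimes dx^n_r$. Thus the approximations of the data in
\eqref{T2} are classical. The second identity and Step~3 give \eqref{hx}, and
\eqref{taylor} gives \eqref{hf}. By Lemma~\ref{limit}, Fubini's theorem and
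\eqref{picard},
\begin{align*}
 -J_{st}(g,g';b_{\cdot t},u,w)
 &=\lim_n\int_s^ta^n_{rt}G(u^n_r)\,d\omega^n_r\\
 &=\lim_n\int_s^t\big(\tilde u^n_q-S(q-s)\tilde u^n_s\big)\otimes d\omega^n_q
 =\tilde v_{st}-a^\circ_{st}\tilde u_s .
\end{align*}
Substituting this in \eqref{T2} completes the proof.
\end{proof}

\end{document}
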